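\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\bar\partial}
\newcommand{\h}{\widehat h}
\newcommand{\tr}{\mathrm{tr}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\title[Transcendental cohomology functions]{On the continuity of the transcendental cohomology functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Demailly's transcendental asymptotic cohomology functions, in every degree, are locally Lipschitz on the space of real $(1,1)$-classes of a compact K\"ahler manifold, and more generally of a manifold in Fujiki's class $\mathcal C$. This answers Demailly's question on their continuity for these manifolds. We also prove a monotonicity theorem for the defect in the algebraic Morse inequalities, and a Lipschitz estimate in certain directions on an arbitrary compact complex manifold.
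\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a connected compact complex manifold of dimension $n$. For a smooth real $(1,1)$-form $u$, let $X(u,q)$ be the open set where $u$ has $q$ negative and $n-q$ positive eigenvalues, and let $X(u,\le q)=\bigcup_{j\le q}X(u,j)$. If $u$ is a curvature form of a line bundle $L$, the holomorphic Morse inequalities of Demailly \cite{dem85} give
$$
\limsup_{k\to\infty}\frac{n!}{k^n}\,h^q(X,L^{\otimes k})\le\int_{X(u,q)}(-1)^qu^n .
$$
When $X$ is projective, K\"uronya \cite{kur} proved that the left side extends to a locally Lipschitz function on the real N\'eron--Severi space.

The right side makes sense without a line bundle. For any class $\alpha$ in the Bott--Chern group $H^{1,1}(X):=H^{1,1}_{BC}(X,\R)$, Demailly introduced the \emph{transcendental asymptotic cohomology functions}
$$
\h^q_{\tr}(\alpha)=\inf_{u\in\alpha}\int_{X(u,q)}(-1)^qu^n,\qquad
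\h^{\le q}_{\tr}(\alpha)=\inf_{u\in\alpha}\int_{X(u,\le q)}(-1)^qu^n,
$$
where $u$ runs over the smooth representatives of $\alpha$. These functions are positively homogeneous of degree $n$ and upper semicontinuous. Demailly raised the question of whether they are continuous (see \cite{dem10}, \cite{dem13}).

The difficulty is that a minimizing sequence comes with no bound on its eigenvalues. Adding a form of size $\eps$ to $u$ may change the integrals by about $\eps\int_X|u|^{n-1}$, and this quantity is not under control. In the extreme degrees $q=0,n$ one can go through the volume instead. Demailly \cite{dem11} identified $\h^0_{\tr}$ with the volume on the N\'eron--Severi space of a projective manifold. His argument rests on the orthogonality estimate of \cite{bdpp}, which is now available on all compact K\"ahler manifolds through Tosatti's transcendental Morse inequality \cite{tos}. The preprint \cite{strong} bounds $-\h^{\le1}_{\tr}$ by the volume on such manifolds. These results do not give continuity in the intermediate degrees.

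Our main result answers the question in all degrees when $X$ is in Fujiki's class $\mathcal C$, that is, when some modification of $X$ is a K\"ahler manifold. Fix a norm on $H^{1,1}(X)$.

\begin{theorem}\label{thm-main}
Let $X$ be in the class $\mathcal C$, and let $\h$ be one of the functions $\h^q_{\tr}$, $\h^{\le q}_{\tr}$ with $0\le q\le n$. Then $\h$ is finite, and there is a constant $C$ such that
$$
|\h(\alpha)-\h(\alpha')|\le C\,(\|\alpha\|+\|\alpha'\|)^{n-1}\,\|\alpha-\alpha'\|
$$
for all $\alpha,\alpha'\in H^{1,1}(X)$.
\end{theorem}

Thus K\"uronya's estimate has an exact analogue for the transcendental functions, even when $X$ has no divisors. On a K\"ahler manifold the estimate can be expressed by intersection numbers. Put
$$
P^q(\alpha_1,\alpha_2)=\binom nq\alpha_1^{n-q}\cdot\alpha_2^q,\qquad
P^{\le q}=\sum_{j=0}^q(-1)^{q-j}P^j .
$$
For nef classes $\alpha_1,\alpha_2$, these are the upper bounds in the algebraic Morse inequalities for $\alpha_1-\alpha_2$ (see \cite{tra}, \cite{dem12}).

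\begin{theorem}[Monotonicity Theorem]\label{thm-mono}
Let $X$ be a compact K\"ahler manifold, and let $(\h,P)$ be either $(\h^q_{\tr},P^q)$ or $(\h^{\le q}_{\tr},P^{\le q})$. For nef classes $\alpha_1,\alpha_2$, set
$$
\Delta(\alpha_1,\alpha_2)=P(\alpha_1,\alpha_2)-\h(\alpha_1-\alpha_2).
$$
Then $\Delta(\alpha_1+\beta_1,\alpha_2+\beta_2)\ge\Delta(\alpha_1,\alpha_2)$ for all nef classes $\beta_1,\beta_2$.
\end{theorem}

The classical inequality $\Delta\ge0$ is the case $\alpha_1=\alpha_2=0$.

Demailly's question makes sense on every compact complex manifold, and we do not settle it in that generality. Outside the class $\mathcal C$ we have the following result.

\begin{theorem}\label{thm-general}
Let $f:X\to Z$ be a holomorphic map from an arbitrary connected compact complex manifold to a compact K\"ahler manifold, and let $\h$ be one of the functions $\h^q_{\tr}$, $\h^{\le q}_{\tr}$ on $H^{1,1}(X)$. There is a constant $C$ such that
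$$
\h(\alpha+\beta)\le\h(\alpha)+C\,(\|\alpha\|+\|\beta\|)^{n-1}\|\beta\|
$$
holds in $[-\infty,\infty)$ for all $\alpha\in H^{1,1}(X)$ and $\beta\in f^*H^{1,1}(Z)$.
\end{theorem}

To prove these theorems, we concentrate the perturbing class on a set so small that a nearly minimizing form can be replaced there by a fixed form at negligible cost. A thin tube around a divisor is such a set. As a substitute for divisors we use continuous functions $\psi\ge0$ for which a given K\"ahler form equals $-dd^c\psi$ on $\{\psi>0\}$. We call them \emph{caps}, and we show that they exist with arbitrarily large maximum.

The closest earlier constructions are the currents with pluripolar support studied by McCleerey \cite{mcc}, and the currents supported on closed sets of measure zero that Tosatti found in every K\"ahler class \cite[Proposition 2.1]{tos}. Measure zero is not enough for our cut-off argument, whose error tends to zero only as $\max\psi\to\infty$. The local step in our construction is a form of the approximation method of Duval and Sibony \cite{ds}.

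\medskip

In Section \ref{sec-pre} we fix notation and collect the classical results that we use. In Section \ref{sec-caps} we construct caps of arbitrarily large height. The three theorems above are proved in Section \ref{sec-cont}.

\section{Preliminaries}\label{sec-pre}

We put $d^c=\frac{i}{4\pi}(\dbar-\partial)$, so that $dd^c=\frac{i}{2\pi}\partial\dbar$ and $d^c\log|z|^2$ has period $1$ around the origin. For a closed real $(1,1)$-form $\kappa$, a function $\varphi$ is \emph{$\kappa$-psh} if $p+\varphi$ is plurisubharmonic (psh) for every local potential $p$ of $\kappa$. By a \emph{coordinate ball} we mean a ball that is relatively compact in its chart.

By \cite{gau}, we may fix a Hermitian form $\omega$ on $X$ with $dd^c\omega^{n-1}=0$ and $\int_X\omega^n=1$. We write $\vol(E)=\int_E\omega^n$. For a smooth real $(1,1)$-form $u$, we denote by $\|u\|$ the least $A\ge0$ such that $-A\omega\le u\le A\omega$. The standard compactness property of quasi-psh functions gives a constant $C_X$ such that
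\begin{equation}\label{eq-L1}
\int_X(\max_X\varphi-\varphi)\,\omega^n\le C_XA
\end{equation}
for every smooth $\varphi$ with $dd^c\varphi\ge-A\omega$.

It is convenient to treat all Morse integrals together. For a vector $c=(c_0,\dots,c_n)\in\R^{n+1}$ and a Borel set $E\subseteq X$, put
$$
M_c(u,E)=\sum_{q=0}^nc_q\int_{E\cap X(u,q)}|u^n|,\qquad M_c(u)=M_c(u,X),
$$
and let $\h_c(\alpha)=\inf_{u\in\alpha}M_c(u)\in[-\infty,\infty)$. With $|c|=\max_q|c_q|$, we have
\begin{equation}\label{eq-trivial}
|M_c(u,E)|\le|c|\int_E|u^n|.
\end{equation}
The function $\h^q_{\tr}$ corresponds to the $q$-th basis vector. The function $\h^{\le q}_{\tr}$ corresponds to $c_j=(-1)^{q-j}$ for $j\le q$ and $c_j=0$ for $j>q$.

\begin{theorem}[Strong Morse inequalities {\cite{dem85}}]\label{thm-dem}
If $u$ is the Chern form of a smooth Hermitian line bundle $L$ on $X$, then
$$
\sum_{j=0}^q(-1)^{q-j}h^j(X,L^{\otimes k})\le\frac{k^n}{n!}\int_{X(u,\le q)}(-1)^qu^n+o(k^n).
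$$
\end{theorem}

Every form $dd^c\varphi$ is a Chern form of the trivial bundle. Therefore
\begin{equation}\label{eq-zero}
\h^q_{\tr}(0)=\h^{\le q}_{\tr}(0)=0.
\end{equation}

The next lemma contains the pointwise inequalities behind the algebraic Morse inequalities \cite{tra}, \cite{dem12}.

\begin{lemma}\label{lem-point}
Let $a,b$ be semipositive $(1,1)$-forms and let $u$ be a real $(1,1)$-form.
\begin{enumerate}
\item If $-a\le u\le a$, then $|u^n|\le a^n$.
\item If $u=a-b$, then $\mathbf 1_{X(u,q)}(-1)^qu^n\le\binom nq a^{n-q}\wedge b^q$ and
$$
\mathbf 1_{X(u,\le q)}(-1)^qu^n\le\sum_{j=0}^q(-1)^{q-j}\binom nj a^{n-j}\wedge b^j .
$$
\end{enumerate}
\end{lemma}

\begin{proof}
By continuity we may assume that $a>0$. Then (1) follows by diagonalizing $u$ with respect to $a$.

For (2), let $\lambda_1,\dots,\lambda_n\ge0$ be the eigenvalues of $b$ with respect to $a$, and let $\sigma_j$ be their elementary symmetric functions. Put $A_q=\sum_{j\le q}(-1)^{q-j}\sigma_j$. Put $B_q=(-1)^q\prod(1-\lambda_i)$ if at most $q$ of the $\lambda_i$ exceed $1$, and $B_q=0$ otherwise. We set $A_{-1}=B_{-1}=0$. Note that $B_q+B_{q-1}\ge0$.

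The second inequality says that $B_q\le A_q$, and we prove it by induction on the number of variables. With no variables, both sides equal $(-1)^q$. Adjoining a variable $t\ge0$ replaces $A_q$ by $A_q+tA_{q-1}$. It replaces $B_q$ by $(1-t)B_q$ if $t\le1$, and by $(t-1)B_{q-1}$ if $t>1$. In both cases the new value is at most $B_q+tB_{q-1}$, which completes the induction. The first inequality is the sum of the inequalities $B_q\le A_q$ and $B_{q-1}\le A_{q-1}$.
\end{proof}

We need the following facts about Stein manifolds. Part (3) is due to Bremermann \cite{bre}.

\begin{lemma}\label{lem-stein}
Let $Y$ be a Stein manifold.
\begin{enumerate}
\item Every class in $H^1(Y,\R)$ contains a form $d^ch$ with $h$ pluriharmonic.
\item Every class in $H^2(Y,\Z)$ is the Chern class of a globally generated line bundle, and every $d$-exact real $(1,1)$-form is $dd^c$-exact.
\item Let $w$ be a continuous psh function on $Y$, let $Q\subseteq Y$ be compact, and let $x\in Q$ and $\delta>0$. Then there are $f\in\cO(Y)$ and $m\ge1$ such that $\frac1m\log|f|^2\le w$ on $Q$ and $\frac1m\log|f(x)|^2>w(x)-\delta$.
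\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) are standard consequences of Cartan's Theorems A and B.

For (3), let $\widetilde Q=\{(z,t)\in Q\times\C:|t|^2\le e^{-w(z)}\}$, and choose $t_0$ with $|t_0|^2=e^{-w(x)+\delta/2}$. The point $(x,t_0)$ is outside the psh hull of $\widetilde Q$ in $Y\times\C$. This hull equals the holomorphic hull \cite[Theorem 5.2.10]{hor}. By taking powers, we find holomorphic functions $F=\sum_{m\ge0}f_m(z)t^m$ with $|F|\le1$ on $\widetilde Q$ and $|F(x,t_0)|$ arbitrarily large. Cauchy's inequalities give $|f_m|^2\le e^{mw}$ on $Q$. If we had $|f_m(x)|^2\le e^{m(w(x)-\delta)}$ for all $m\ge1$, then $|F(x,t_0)|$ would be at most $\sum_{m\ge0}e^{-m\delta/4}$. Hence some $f_m$ has the required properties.
\end{proof}

Finally, we recall H\"ormander's estimate.

\begin{theorem}[{\cite[Theorem 4.4.2]{hor}}]\label{thm-hor}
Let $B\subset\C^n$ be a ball, $w$ a psh function on $B$, and $\xi$ a $\dbar$-closed $(0,1)$-form with $\int_B|\xi|^2e^{-w}<\infty$. Then $\dbar v=\xi$ has a solution with
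$$
\int_B|v|^2e^{-w}\le C_B\int_B|\xi|^2e^{-w},
$$
where $C_B$ depends only on $B$.
\end{theorem}

\section{Caps of a K\"ahler form}\label{sec-caps}

\begin{definition}
Let $b$ be a smooth closed real $(1,1)$-form on $X$. A \emph{cap} for $b$ is a continuous function $\psi:X\to[0,\infty)$ which is smooth on $\{\psi>0\}$ and satisfies
$$
b+dd^c\psi=0\quad\text{on }\{\psi>0\}.
$$
Its \emph{height} is $\max_X\psi$. We call $b$ \emph{polar} if it has caps of arbitrarily large height.
\end{definition}

For example, let $s\neq0$ be a holomorphic section of a Hermitian line bundle with Chern form $b$. Then the functions
\begin{equation}\label{eq-divisor}
\psi_k=\max(\log|s|^2+k,\,0)
\end{equation}
are caps for $b$, so $b$ is polar.

For $x\in X$, put
$$
H_x(b)=\sup\{\psi(x):\psi\text{ is a cap for }b\}\in[0,\infty].
$$
The goal of this section is the following statement.

\begin{proposition}\label{prop-caps}
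If $\kappa$ is a K\"ahler form on $X$, then $H_x(\kappa)=\infty$ for every $x\in X$.
\end{proposition}

Note first that $H_x(\kappa)>0$. Indeed, $\kappa$ has a local potential $p$ with a strict minimum $p(x)=0$. For small $t>0$, the function $\max(t-p,0)$ on a small ball around $x$ extends by zero to a cap.

The first lemma produces caps from psh functions on Stein open sets.

\begin{lemma}\label{lem-global}
Let $\kappa$ be a K\"ahler form on $X$ and let $Y\subseteq X$ be a Stein open set. Let $\varphi$ be a continuous $\kappa$-psh function on $Y$ such that $\{\varphi\ge\delta\}$ is compact for every $\delta>0$. Then $H_x(\kappa)\ge\varphi(x)$ for all $x\in Y$.
\end{lemma}

\begin{proof}
We may assume that $Y$ is connected and that $\varphi(x)>0$. Since $X$ is compact, the de Rham class of $\kappa$ is a finite sum $\sum t_j\gamma_j$ with $t_j>0$ and $\gamma_j\in H^2(X,\Z)$. By Lemma \ref{lem-stein} (2), there are Hermitian line bundles $L_j$ on $Y$, with Chern forms $\Theta_j$ and sections $s_j$ not vanishing at $x$, such that $\kappa=\sum t_j\Theta_j+dd^cv$ on $Y$ for a smooth function $v$. Put
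$$
h=\sum t_j\log|s_j|^2-v,\qquad D=\bigcup_j\{s_j=0\}.
$$
Then $h:Y\to[-\infty,\infty)$ is continuous, $h=-\infty$ exactly on $D$, and $\kappa+dd^ch=0$ on $Y\setminus D$. The manifold $Y\setminus D$ is Stein, since $D$ is a hypersurface or is empty.

Fix $0<\delta<\varphi(x)$. After adding a constant to $h$, we may assume that $h\le0$ on the compact set $L=\{\varphi\ge\delta\}$. For $0<\tau<1$, put
$$
\varphi_\tau=(1-\tau)\varphi+\tau h,\qquad Q=\{z\in L:\varphi_\tau(z)\ge\delta\}.
$$
The set $Q$ is a compact subset of $Y\setminus D$, and it contains $x$ if $\tau$ is small. On $Q$ we have $(1-\tau)\varphi\ge\delta$, so $Q$ lies in the interior of $L$. Consequently $\varphi_\tau=\delta$ on $\partial Q$.

The function $\varphi_\tau-h=(1-\tau)(\varphi-h)$ is continuous and psh on $Y\setminus D$. By Lemma \ref{lem-stein} (3), there is a function $g=h+\frac1m\log|f|^2$, with $f\in\cO(Y\setminus D)$, such that
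$$
g\le\varphi_\tau\ \text{ on }Q,\qquad g(x)>\varphi_\tau(x)-\delta.
$$
Define $\psi=\max(g-\delta,0)$ on $Q$ and $\psi=0$ on $X\setminus Q$. Since $g\le\delta$ on $\partial Q$, this is a cap for $\kappa$. Thus $H_x(\kappa)\ge\varphi_\tau(x)-2\delta$. We conclude by letting $\tau\to0$ and then $\delta\to0$.
\end{proof}

The second lemma continues a cap, approximately and over one ball, into the region where it vanishes. The proof follows the method of Duval and Sibony \cite{ds}.

\begin{lemma}\label{lem-local}
Let $\psi$ be a cap for a K\"ahler form $\kappa$, and put $Y_t=\{\psi>t\}$. Let $B$ be a coordinate ball and let $\eps>0$. Then for all large $m$ there are continuous functions $g_m:B\to[-\infty,\infty)$ such that
\begin{enumerate}
\item $g_m$ is smooth and $\kappa+dd^cg_m=0$ on $\{g_m>-\infty\}$,
\item $g_m\le\psi+\eps$ on $B$, and
\item $g_m-\psi\to0$ uniformly on $B\cap Y_\eps$, together with its derivatives of order at most $2$.
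\end{enumerate}
\end{lemma}

\begin{proof}
Choose concentric coordinate balls $B\Subset B_1\Subset B_2$ and write $\kappa=dd^cp$ on $B_2$. In this proof $C$ denotes constants independent of $m$.

\smallskip
\noindent(Step 1) On $Y_0$ we have
$$
dd^c(-\log\psi)=\psi^{-1}\kappa+\psi^{-2}d\psi\wedge d^c\psi>0.
$$
Thus $-\log\psi$ is a strictly psh exhaustion of $Y_0$, and $U=Y_0\cap B_2$ is Stein. The function $p+\psi$ is pluriharmonic on $U$.

The open set $U'=Y_{\eps/8}\cap B_1$ is relatively compact in $U$. Hence the image of $H_1(U',\Z)$ in $H_1(U,\R)$ is finitely generated. A $\Z$-basis $\gamma_1,\dots,\gamma_r$ of this image consists of integral classes, so it is linearly independent over $\R$. By Lemma \ref{lem-stein} (1), there are pluriharmonic functions $h_j$ on $U$ with $\int_{\gamma_i}d^ch_j=\delta_{ij}$.

For each $m$, choose $t_{m,j}\in[0,1)$ such that the function
$$
m(p+\psi)-e_m,\qquad\text{where } e_m=\sum_jt_{m,j}h_j,
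$$
has integral $d^c$-periods on $U'$. This function equals $\log|F_m|^2$ for a nowhere vanishing $F_m\in\cO(U')$. The functions $e_m$ are bounded in $C^2(U')$.

\smallskip
\noindent(Step 2) The function $\widetilde\psi=\max(\psi,\eps/2)$ is $\kappa$-psh on $X$. Indeed, it is the maximum of two $\kappa$-psh functions on $Y_0$, and it is constant near $X\setminus Y_0$. Hence $w=p+\widetilde\psi$ is psh on $B_2$.

Let $0\le\zeta\le1$ be a smooth function of $\psi$ which vanishes for $\psi\le\eps/6$ and equals $1$ for $\psi\ge\eps/4$. We extend $\zeta F_m$ by zero to $B_1$. On $U'$ we have
$$
|F_m|^2e^{-mw}=e^{m(\psi-\widetilde\psi)-e_m}.
$$
This is at most $C$ on $U'$, and at most $Ce^{-m\eps/4}$ on the support of $\dbar\zeta$. By Theorem \ref{thm-hor}, there is a solution of $\dbar v_m=F_m\dbar\zeta$ on $B_1$ with
$$
\int_{B_1}|v_m|^2e^{-mw}\le Ce^{-m\eps/4}.
$$
Then $f_m=\zeta F_m-v_m$ is holomorphic on $B_1$ and $\int_{B_1}|f_m|^2e^{-mw}\le C$. We put
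$$
g_m=\tfrac1m\log|f_m|^2-p,
$$
so that (1) holds.

\smallskip
\noindent(Step 3) Apply the sub-mean value inequality to $|f_m|^2$ on balls of a fixed small radius, on which $w$ oscillates by less than $\eps/4$. We obtain $g_m\le\widetilde\psi+\eps/4+C/m$ on $B$. Since $\widetilde\psi\le\psi+\eps/2$, this proves (2).

On $Y_{\eps/2}\cap B_1$ we have $\zeta=1$ and $|F_m|^2\ge C^{-1}e^{mw}$. Therefore the functions $v_m/F_m$ are holomorphic there and tend to $0$ in $L^2$. They then tend to $0$ with all derivatives on the compact subset $\overline{B\cap Y_\eps}$. Now (3) follows from
$$
g_m-\psi=\tfrac1m\big(\log|1-v_m/F_m|^2-e_m\big).\qedhere
$$
\end{proof}

Together, the two lemmas show how $H_x$ behaves under a local change of the K\"ahler form.

\begin{lemma}\label{lem-step}
Let $\rho\ge0$ be a smooth function with compact support in a coordinate ball $B$. Suppose that $\kappa$ and $\kappa'=\kappa-dd^c\rho$ are K\"ahler forms. Then for every $x\in X$,
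$$
H_x(\kappa')\ge H_x(\kappa)+\rho(x).
$$
\end{lemma}

\begin{proof}
Let $\psi$ be a cap for $\kappa$ with $\psi(x)>0$, and let $0<\eps<\psi(x)/4$. Let $Y_\eps$ and $g_m$ be as in Lemma \ref{lem-local}. Choose $\chi\in C^\infty_c(B)$ with $0\le\chi\le1$ and $\chi=1$ on an open neighborhood $W$ of $\Supp\rho$. For large $m$, define a function on $\Omega=Y_\eps\cup W$ by
$$
\psi_m=\begin{cases}\psi+\chi\,(g_m-\psi)&\text{on }Y_\eps,\\ g_m&\text{on }W.\end{cases}
$$
The two formulas agree on $Y_\eps\cap W$. The function $\psi_m$ is continuous with values in $[-\infty,\infty)$ and smooth where it is finite. It satisfies $\psi_m\le\psi+\eps$.

Put $\varphi_m=\psi_m+\rho-3\eps$. Where $\varphi_m$ is finite, we have
$$
\kappa'+dd^c\varphi_m=\kappa+dd^c\psi_m.
$$
This form vanishes on $W$ and equals $dd^c(\chi(g_m-\psi))$ on $Y_\eps$. By Lemma \ref{lem-local} (3), there are numbers $\delta_m\to0$ in $(0,1)$ such that
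\begin{equation}\label{eq-error}
-\delta_m\kappa'\le\kappa'+dd^c\varphi_m\le\delta_m\kappa'.
\end{equation}

Let $V_m=\{z\in\Omega:\varphi_m(z)>0\}$. A point of $\partial\Omega$ lies outside $\Supp\rho$ and satisfies $\psi\le\eps$. At nearby points of $\Omega$ we therefore have $\varphi_m\le\psi-2\eps<0$. It follows that $V_m\Subset\Omega$ and that $\varphi_m=0$ on $\partial V_m$.

By the upper bound in \eqref{eq-error}, $-\varphi_m$ is strictly psh on $V_m$. Hence $-\log\varphi_m$ is a strictly psh exhaustion, and $V_m$ is Stein. By the lower bound,
$$
\kappa'+dd^c\big((1-\delta_m)\varphi_m\big)\ge\delta_m\kappa'-(1-\delta_m)\delta_m\kappa'\ge0.
$$
Finally, $\varphi_m(x)\to\psi(x)+\rho(x)-3\eps>0$, so $x\in V_m$ for large $m$. Lemma \ref{lem-global} now gives $H_x(\kappa')\ge(1-\delta_m)\varphi_m(x)$. We let $m\to\infty$, then $\eps\to0$, and take the supremum over $\psi$.
\end{proof}

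\begin{proof}[Proof of Proposition \ref{prop-caps}]
Let $\chi_1,\dots,\chi_N$ be a smooth partition of unity on $X$, with each $\chi_j\ge0$ compactly supported in a coordinate ball. For small $\eta>0$, all the forms
$$
\kappa_j=\kappa-\eta\,dd^c(\chi_1+\dots+\chi_j),\qquad 0\le j\le N,
$$
are K\"ahler. Lemma \ref{lem-step} gives $H_x(\kappa_j)\ge H_x(\kappa_{j-1})+\eta\chi_j(x)$. Since $\kappa_N=\kappa_0=\kappa$, we obtain
$$
H_x(\kappa)\ge H_x(\kappa)+\eta.
$$
Therefore $H_x(\kappa)=\infty$.
\end{proof}

\begin{corollary}\label{cor-pull}
Let $f:X\to Z$ be a holomorphic map to a compact K\"ahler manifold. Then $f^*H^{1,1}(Z)$ is spanned by classes of polar forms.
\end{corollary}

\begin{proof}
Let $\kappa$ be a K\"ahler form on $Z$. If $\psi$ is a cap for $\kappa$, then $\psi\circ f$ is a cap for $f^*\kappa$. Proposition \ref{prop-caps}, applied at a point of $f(X)$, shows that $f^*\kappa$ is polar. The K\"ahler classes span $H^{1,1}(Z)$, since they form a nonempty open cone.
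\end{proof}

\section{Continuity theorems}\label{sec-cont}

In this section $X$ is an arbitrary connected compact complex manifold unless stated otherwise. We fix $c\in\R^{n+1}$. We begin with two estimates for caps.

\begin{lemma}\label{lem-est}
Let $\psi$ be a cap of height $R$ for a closed form $b$.
\begin{enumerate}
\item If $g\ge0$ is smooth with compact support in $(0,\infty)$, then
$$
\int_Xg(\psi)\,d\psi\wedge d^c\psi\wedge\omega^{n-1}\le\|b\|\int_0^\infty g(t)\,dt .
$$
\item If $0\le T<R-2$, then $\vol\{\psi\le T\}\le C_X\|b\|/(R-2-T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G$ be the function with $G''=g$ which vanishes near $0$. Then $G(\psi)$ is smooth on $X$, and
\begin{equation}\label{eq-G}
dd^cG(\psi)=g(\psi)\,d\psi\wedge d^c\psi-G'(\psi)\,b .
\end{equation}
We have $0\le G'\le\int g$ and $dd^c\omega^{n-1}=0$. Thus (1) follows by integrating \eqref{eq-G} against $\omega^{n-1}$.

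For (2), take $g$ supported in $(1,2)$ with integral $1$. Then $t-2\le G(t)\le t$ for $t\ge0$, and $dd^cG(\psi)\ge-\|b\|\omega$. On $\{\psi\le T\}$ we have $\max G(\psi)-G(\psi)\ge R-2-T$. The claim follows from \eqref{eq-L1}.
\end{proof}

The next lemma replaces an arbitrary form by a fixed one on the region where a high cap is small. No bound on the given form is required, because the cap is chosen last.

\begin{lemma}\label{lem-freeze}
Let $(\psi_k)$ be a sequence of caps for $b$ whose heights tend to infinity. Let $u_0$ be a smooth closed real $(1,1)$-form, let $u=u_0+dd^c\varphi$ with $\varphi$ smooth, and let $\delta>0$. Then there are a cap $\psi$ in the sequence and a smooth function $\varphi'$ such that, for $K=\{\psi\le3\}$,
\begin{enumerate}
\item $\vol(K)<\delta$,
\item $\varphi'=0$ in a neighborhood of $K$, and
\item the form $u'=u_0+dd^c\varphi'$ satisfies $M_c(u')\le M_c(u)+\delta$.
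\end{enumerate}
\end{lemma}

\begin{proof}
Let $\zeta:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $T\ge4$ and $\psi=\psi_k$, put $\varphi'=\zeta(\psi/T)\,\varphi$. Then (2) holds, and $u'=u$ outside the set $E=\{\psi\le2T\}$. With $\zeta,\zeta',\zeta''$ evaluated at $\psi/T$, we have
\begin{align*}
dd^c\varphi'={}&\zeta\,dd^c\varphi+T^{-1}\zeta'\,(d\psi\wedge d^c\varphi+d\varphi\wedge d^c\psi)\\
&+T^{-2}\varphi\,\zeta''\,d\psi\wedge d^c\psi-T^{-1}\varphi\,\zeta'\,b .
\end{align*}
The Cauchy--Schwarz inequality, applied to the mixed term, gives
$$
\pm u'\le C\big(\omega+T^{-2}\,\mathbf 1_{\{T\le\psi\le2T\}}\,d\psi\wedge d^c\psi\big).
$$
Here $C$ depends on $u_0,\varphi,b,\zeta$, but not on $T$ or $k$.

The form $d\psi\wedge d^c\psi$ has square zero. By Lemma \ref{lem-point} (1) and Lemma \ref{lem-est} (1), we obtain
$$
\int_E|u'^{\,n}|\le C^n\big(\vol(E)+n\|b\|/T\big).
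$$
By \eqref{eq-trivial}, it follows that
$$
|M_c(u')-M_c(u)|\le|c|\int_E\big(|u'^{\,n}|+|u^n|\big)\le C'\big(\vol(E)+1/T\big),
$$
with $C'$ independent of $T$ and $k$. We first choose $T$ large. By Lemma \ref{lem-est} (2), $\vol(E)\to0$ as $k\to\infty$. Since $K\subseteq E$, both (1) and (3) hold for large $k$.
\end{proof}

As a first application we recover the invariance under modifications, which Demailly proved in \cite{dem11} for his functions on K\"ahler manifolds.

\begin{lemma}\label{lem-modif}
Let $\mu:X'\to X$ be a modification of compact complex manifolds. Then $\h_c(\mu^*\alpha)=\h_c(\alpha)$ for all $\alpha\in H^{1,1}(X)$.
\end{lemma}

\begin{proof}
We have $M_c(\mu^*v)=M_c(v)$ for every form $v$ on $X$. Hence $\h_c(\mu^*\alpha)\le\h_c(\alpha)$.

For the converse, fix $v_0\in\alpha$ and let $u\in\mu^*\alpha$. The exceptional locus of $\mu$ is the zero set of the Jacobian section $s$ of $K_{X'/X}$. Apply Lemma \ref{lem-freeze} on $X'$, with $u_0=\mu^*v_0$ and the caps \eqref{eq-divisor}. The function $\varphi'$ vanishes near the exceptional locus, so it is the pull-back of a smooth function on $X$. Thus $u'=\mu^*v$ for some $v\in\alpha$, and $M_c(v)\le M_c(u)+\delta$.
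\end{proof}

We now use a cap to move the class of $b$ into the set $K$. Fix a smooth function $g\ge0$ supported in $(1,2)$ with integral $1$, and let $G$ be as in the proof of Lemma \ref{lem-est}. For a cap $\psi$ for $b$, put
\begin{equation}\label{eq-S}
S_\psi=b+dd^cG(\psi)=\big(1-G'(\psi)\big)\,b+g(\psi)\,d\psi\wedge d^c\psi .
\end{equation}
This is a smooth form in the class of $b$, supported in $\{\psi\le2\}$. It is semipositive if $b$ is.

\begin{proposition}\label{prop-lip}
Let $b$ be a polar form with class $\beta$, and let $u_0$ be a smooth form in a class $\alpha$. Then for all $t\in\R$,
$$
\h_c(\alpha+t\beta)\le\h_c(\alpha)+n\,|c|\,\big(\|u_0\|+\|tb\|\big)^{n-1}\|tb\| .
$$
\end{proposition}

\begin{proof}
Let $u\in\alpha$ and $\delta>0$, and take $\psi$, $K$, $u'$ from Lemma \ref{lem-freeze}. The form $u''=u'+tS_\psi$ lies in $\alpha+t\beta$. Outside $K$ it equals $u'$. On $K$ we have $u'=u_0$ and $u''=u_0+tS_\psi$.

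Put $A=\|u_0\|+\|tb\|$. By \eqref{eq-S},
$$
\pm(u_0+tS_\psi)\le A\omega+|t|\,g(\psi)\,d\psi\wedge d^c\psi .
$$
Lemma \ref{lem-point} (1) and Lemma \ref{lem-est} (1) give
$$
\int_K|u''^{\,n}|\le A^n\delta+nA^{n-1}\|tb\|,\qquad\int_K|u'^{\,n}|\le A^n\delta .
$$
Therefore, by \eqref{eq-trivial},
$$
\h_c(\alpha+t\beta)\le M_c(u'')\le M_c(u)+\delta+|c|\big(2A^n\delta+nA^{n-1}\|tb\|\big).
$$
We let $\delta\to0$ and take the infimum over $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-general}]
We prove the inequality for every function $\h_c$. The space $H^{1,1}(X)$ is finite dimensional, so we can choose representatives depending linearly on the class. Thus every class $\alpha$ contains a form $u_0$ with $\|u_0\|\le C_1\|\alpha\|$.

By Corollary \ref{cor-pull}, the space $f^*H^{1,1}(Z)$ has a basis $\beta_1,\dots,\beta_r$ consisting of classes of polar forms. Write $\beta=\sum t_j\beta_j$, where $|t_j|\le C_2\|\beta\|$. We pass from $\alpha$ to $\alpha+\beta$ by adding the terms $t_j\beta_j$ one at a time. Every intermediate class has norm at most $C_3(\|\alpha\|+\|\beta\|)$. The inequality follows from $r$ applications of Proposition \ref{prop-lip}.
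\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By Lemma \ref{lem-modif}, we may assume that $X$ is K\"ahler. Theorem \ref{thm-general}, applied to the identity map, gives
$$
\h(\alpha')\le\h(\alpha)+C\,(\|\alpha\|+\|\alpha'\|)^{n-1}\|\alpha-\alpha'\|
$$
for all $\alpha,\alpha'$. Taking $\alpha'=0$ and using \eqref{eq-zero}, we see that $\h(\alpha)>-\infty$. Exchanging $\alpha$ and $\alpha'$ gives the two-sided estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-mono}]
Let $c$ be the vector with $\h=\h_c$. For forms $a_1,a_2$, let $P[a_1,a_2]$ be the $(n,n)$-form given by the polynomial that defines $P$. It is enough to change one argument of $\Delta$ at a time. By Theorem \ref{thm-main}, the function $\Delta$ is continuous. We may therefore assume that $\alpha_1$, $\alpha_2$ and the added class $\beta$ contain K\"ahler forms $a_1$, $a_2$ and $b$. The form $b$ is polar by Proposition \ref{prop-caps}.

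Let $u\in\alpha_1-\alpha_2$ and $\delta>0$. Take $\psi$, $K$, $u'$ from Lemma \ref{lem-freeze} with $u_0=a_1-a_2$. Put $u''=u'+S_\psi$, a form in the class $\alpha_1+\beta-\alpha_2$. Below, the constants in $O(\delta)$ do not depend on $u$ or $\psi$.

Outside $K$ we have $u''=u'$, so
$$
M_c(u'',X\setminus K)=M_c(u')-M_c(u_0,K)\le M_c(u)+O(\delta).
$$
On $K$, the form $u''=(a_1+S_\psi)-a_2$ is a difference of semipositive forms. We apply Lemma \ref{lem-point} (2) and use that $S_\psi$ is supported in $K$:
\begin{align*}
M_c(u'',K)&\le\int_KP[a_1+S_\psi,a_2]\\
&=\int_X\big(P[a_1+S_\psi,a_2]-P[a_1,a_2]\big)+\int_KP[a_1,a_2]\\
&=P(\alpha_1+\beta,\alpha_2)-P(\alpha_1,\alpha_2)+O(\delta).
\end{align*}
We add the two estimates, let $\delta\to0$, and take the infimum over $u$. This gives
$$
\h(\alpha_1+\beta-\alpha_2)\le\h(\alpha_1-\alpha_2)+P(\alpha_1+\beta,\alpha_2)-P(\alpha_1,\alpha_2),
$$
which is the monotonicity in the first argument. For the second argument, the same proof applies to $u''=u'-S_\psi$, which equals $a_1-(a_2+S_\psi)$ on $K$.
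\end{proof}

The proof of Theorem \ref{thm-main} works for every $\h_c$ with $\h_c(0)=0$, and in particular whenever all $c_j\ge0$. This has the following consequence for partially positive classes.

\begin{corollary}\label{cor-qnef}
Let $X$ be in the class $\mathcal C$. Suppose that $\alpha$ is a limit of classes, each of which contains a form with at least $n-q$ positive eigenvalues at every point. Then for every $\delta>0$ there is a form $u\in\alpha$ with
$$
\sum_{j>q}\int_{X(u,j)}|u^n|<\delta .
$$
\end{corollary}

\begin{proof}
Take $c_j=0$ for $j\le q$ and $c_j=1$ for $j>q$. The continuous function $\h_c$ vanishes on the approximating classes, so it vanishes at $\alpha$.
\end{proof}

For $q=0$ on a K\"ahler manifold, this is the familiar statement for nef classes, which follows directly from Lemma \ref{lem-point}. For $q>0$ that argument is not available, since the approximating forms need not have a common lower bound.

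\begin{remark}
The Lipschitz regularity in Theorem \ref{thm-main} cannot be improved to differentiability. Already on a curve, $\h^0_{\tr}(\alpha)=\max(\deg\alpha,0)$.
\end{remark}

\begin{remark}
Theorem \ref{thm-general} and \eqref{eq-zero} give the conclusion of Theorem \ref{thm-main} whenever $f^*H^{1,1}(Z)=H^{1,1}(X)$. This covers some manifolds outside the class $\mathcal C$, such as the standard Hopf manifolds over $\mathbb P^{n-1}$ and the Iwasawa manifold over its Albanese torus.
\end{remark}

\begin{question}
Are the functions $\h^q_{\tr}$ and $\h^{\le q}_{\tr}$ finite and continuous on every compact complex manifold? Proposition \ref{prop-lip} controls only the directions spanned by polar forms, and our construction of caps uses a K\"ahler form.
\end{question}

\end{document}
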